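\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mU}{\mathbf{m}_U}
\newcommand{\mS}{\mathbf{m}_S}
\newcommand{\toB}{\to_B}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dist}{dist}

\title{Entropy Bounds for Borel Homomorphisms from Hyperfinite Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weilacher showed that a finite graph of odd girth greater than $2l+1$ which receives Borel homomorphisms from all hyperfinite $d$-regular forests has more than $d(d-1)^l$ vertices. We show that for $d\geq 3$ the true threshold is doubly exponential in $l$. We also show that the edge-vertex entropy inequality and the sharp spectral bound for factors of i.i.d.\ constrain Borel homomorphisms from hyperfinite forests. In particular, some hyperfinite 3-regular forest has Borel fractional chromatic number greater than $2+\frac16$, which answers a question of Weilacher. Finally, we give a countable graph which receives Borel homomorphisms from all hyperfinite $d$-regular forests, but not from all $d$-regular Borel forests.
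\end{abstract}

\maketitle

\section{Introduction}

We study the graphs which receive a Borel homomorphism from every hyperfinite regular forest. Our starting point is a recent paper of Weilacher \cite{W}, whose main theorem we strengthen and one of whose questions we answer. Throughout, $d\geq 3$ and logarithms are natural.

\begin{definition}
\
\begin{itemize}
\item A \textit{Borel forest} is an acyclic graph whose vertex set is a standard Borel space and whose edge relation is Borel.
\item A Borel graph is \textit{hyperfinite} if it is an increasing union of a sequence of spanning Borel subgraphs, each having only finite components.
\item We write $G\toB H$ if some Borel map $V(G)\to V(H)$ sends edges to edges. Countable graphs carry the discrete Borel structure.
\item The \textit{odd girth} of a graph is the least length of an odd cycle in it.
\end{itemize}
\end{definition}

The following question, asked in \cite[Question 4]{W} for $d=3$, is the motivation for all of our results.

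\begin{question}\label{q:main}
Let $H$ be a finite graph such that $G\toB H$ for every hyperfinite $d$-regular Borel forest $G$. Does the same hold for every $d$-regular Borel forest?
\end{question}

For general forests there are two main ways of ruling out homomorphisms. One is the determinacy method of Marks \cite{Marks}. The other is measure theoretic, and uses entropy and spectral inequalities for factor of i.i.d.\ (fiid) processes, as in the work of Cs\'oka and Vidny\'anszky \cite{CV}. The first method is known to adapt to hyperfinite forests \cite{CJMST,hom}. The second looks unpromising there: once a null set is discarded, a hyperfinite regular forest maps to any graph containing an odd cycle (see \cite[Section 1]{W}). The strongest earlier bound that we know of for targets of large odd girth was proved by determinacy.

\begin{theorem}[{\cite[Theorem 1.6]{W}}]\label{thm:W}
There is a hyperfinite $d$-regular Borel forest $G$ such that if $H$ has odd girth greater than $2l+1$ and $G\toB H$, then $|V(H)|>d(d-1)^l$.
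\end{theorem}

Our first result gains a full exponential. It also bounds the maximum degree $\Delta(H)$, and so applies to sparse targets of any finite size.

\begin{theorem}\label{thm:girth}
Let $l\geq 1$ and $D=d(d-1)^{\lfloor (l-1)/2\rfloor}$. There is a hyperfinite $d$-regular Borel forest $G$ such that if $H$ is finite, has odd girth greater than $2l+1$, and $G\toB H$, then
\[ |V(H)|\geq 2^{D/2}\qquad\text{and}\qquad \Delta(H)\geq 2^{(D-2)/(2l+2)}. \]
\end{theorem}

This is stronger than Theorem \ref{thm:W} for all $d\geq3$ and $l\geq 7$. A quantitative form of \cite[Theorem 1.4]{W} shows that no further exponential can be gained.

\begin{prop}\label{prop:upper}
For $l\geq1$ there is a graph $H$ with odd girth greater than $2l+1$ and at most $d^{30l(d-1)^l}$ vertices such that $G\toB H$ for every $d$-regular Borel forest $G$.
\end{prop}

Thus for fixed $d$ the least possible number of vertices is $\exp(\exp(\Theta(l)))$, with or without hyperfiniteness, and the same is true of the least possible maximum degree. For comparison, \cite{CV} rules out fiid homomorphisms from the 3-regular tree to $r$-regular graphs whose girth exceeds a polynomial in $r$. Theorem \ref{thm:girth} is a hyperfinite counterpart in which odd girth $C\log\log r$ suffices.

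Next we drop all restrictions on the size of $H$. Recall that a homomorphism to the Kneser graph $K(n,k)$ amounts to a list of $n$ independent sets covering each vertex exactly $k$ times. The \textit{Borel fractional chromatic number} $\chi_B^*(G)$ is the infimum of $n/k$ over all $n,k$ with $G\toB K(n,k)$.

\begin{question}[{\cite[Question 6]{W}}]\label{q:frac}
Does every hyperfinite 3-regular Borel forest have $\chi^*_B=2$?
\end{question}

For a probability vector $\nu$, let $\ent(\nu)$ be its Shannon entropy. For a symmetric probability measure $\nu$ on a set of ordered pairs, let $\bar\nu$ be its marginal. Let $\alpha_d$ be the unique zero in $(0,\frac12)$ of
\[ \Psi_d(p)=-p\log p-\tfrac d2(1-2p)\log(1-2p)+(d-1)(1-p)\log(1-p). \]
This is Bollob\'as's upper bound for the independence ratio of random $d$-regular graphs \cite{Bol}. One has $\alpha_3<0.46$ and $\alpha_d=(2+o(1))\log d/d$.

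\begin{theorem}\label{thm:entropy}
There is a hyperfinite $d$-regular Borel forest $G$ with the following properties.
\begin{enumerate}
\item If $H$ is finite and $G\toB H$, then some symmetric probability measure $\nu$ on $E(H)\subseteq V(H)^2$ satisfies $\frac d2\ent(\nu)\geq (d-1)\ent(\bar\nu)$.
\item $\chi_B^*(G)\geq 1/\alpha_d$.
\end{enumerate}
\end{theorem}

Part (1) is the edge-vertex inequality, known for fiid processes from \cite{Bowen,BS}. Since $1/\alpha_3>2+\frac16$, part (2) answers Question \ref{q:frac} negatively. It is sharp up to a factor $2+o(1)$: every $d$-regular Borel forest has $\chi^*_B\leq(1+o(1))d/\log d$, by \cite{LW} and Bernshteyn's theorem \cite{Ber} in the form given in \cite[Section 2.2]{W}.

For one family of targets we find the exact threshold, and hyperfiniteness makes no difference to it. For $0<\rho\leq 1$, let $B(\rho)$ be the \textit{Borsuk graph} on the unit sphere of the real Hilbert space $\ell^2$, in which $x$ and $y$ are adjacent when $\langle x,y\rangle\leq-\rho$. Put $\rho_d=2\sqrt{d-1}/d$.

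\begin{theorem}\label{thm:borsuk}
\
\begin{enumerate}
\item There is a hyperfinite $d$-regular Borel forest which has no Borel homomorphism to $B(\rho)$ for any $\rho>\rho_d$.
\item If $\rho<\rho_d$, then $B(\rho)$ has a finite subgraph $H$ such that $G\toB H$ for every $d$-regular Borel forest $G$.
\end{enumerate}
\end{theorem}

These results are evidence for a positive answer to Question \ref{q:main}, which we do not settle. We do show that the answer becomes negative if ``finite'' is weakened to ``countable''.

\begin{theorem}\label{thm:countable}
There is a countable graph $H$ such that $G\toB H$ for every locally finite hyperfinite Borel forest $G$, while for each $d\geq 3$ some $d$-regular Borel forest has no Borel homomorphism to $H$.
\end{theorem}

Determinacy enters our proofs only through a theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}: a free hyperfinite action of a free group can preserve a \textit{finitely additive} probability measure. We know nothing about this measure except its invariance, so we supply our own randomness by rewiring the forest with independent seeds. We then prove inequalities which hold on every component, up to the divergence of a bounded Borel flow. Integrating against the finitely additive measure removes the divergence.

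The technique of proving entropy and covariance inequalities by revealing independent seeds one at a time is due to Cs\'oka, Harangi and Vir\'ag \cite{CHV}. The rewiring in Section \ref{sec:entropy} is a local version of the configuration model, and the counting there follows \cite{Bol}. The proof of Theorem \ref{thm:girth} is modeled on the lower bound $2^{\Delta/2}$ for oriented chromatic numbers in \cite{KSZ}. A different combination of Borel and measure theoretic obstructions appears in \cite{GV}.

\section{Preliminaries}

\subsection{Hyperfinite actions and finitely additive measures}

A Borel action is \textit{hyperfinite} if its orbit relation is an increasing union of a sequence of Borel equivalence relations with finite classes. The following is Theorem 1.7 of \cite{CJMST}. The action used in its proof is hyperfinite by Proposition 1.2 of the same paper.

\begin{theorem}[\cite{CJMST}]\label{thm:mean}
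There is a free hyperfinite Borel action of $\Z_2*\Z_2*\Z_2$ on a standard Borel space $X$ which preserves a finitely additive probability measure $m$ defined on all Borel subsets of $X$.
\end{theorem}

Fix such $X$ and $m$. The acting group contains free groups of every finite rank, so each of these also acts freely on $X$ and preserves $m$. Integration against $m$ is a positive, invariant linear functional on the bounded Borel functions. We will never exchange it with an infinite sum or a limit.

\begin{lemma}\label{lem:hf}
\
\begin{enumerate}
\item Let $G$ be a locally finite Borel graph. Suppose a Borel map $\pi:V(G)\to X$ sends each component into a single orbit, and is finite-to-one on each component. Then $G$ is hyperfinite.
\item Every hyperfinite Borel forest with degrees at most $d$ is a Borel subgraph of a hyperfinite $d$-regular Borel forest.
\end{enumerate}
\end{lemma}

\begin{proof}
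For (1), let $(E_n)$ witness hyperfiniteness of the action, and let $G_n$ consist of the edges whose ends have $E_n$-equivalent images. For (2), attach infinite trees at the vertices of degree less than $d$. Add to the $n$th term of a witnessing sequence all new edges within distance $n$ of the old vertices.
\end{proof}

Countable disjoint unions of hyperfinite graphs are clearly hyperfinite.

\subsection{Forests with random seeds}\label{sec:seeds}

Fix $a,b\geq2$, and let the free group with generators $g_{i,k}$ ($i<a$, $k<b$) act on $X$ as above.

\begin{definition}
Let $U=X\times\{0,\dots,b-1\}$ and $S=X\times\{0,\dots,a-1\}$, regarded as disjoint sets. Let $T_{a,b}$ be the bipartite graph joining $(x,k)\in U$ to $(g_{i,k}x,i)\in S$, for all $x,i,k$. The elements of $S$ are called \textit{switches}.
\end{definition}

Write $T=T_{a,b}$. Each $u\in U$ has $a$ neighbors, indexed by $i$, and each switch has $b$ neighbors, indexed by $k$. A cycle would give a nonempty reduced word fixing a point of $X$, so $T$ is a forest.

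Let $\mU$ and $\mS$ denote integration over $U$ and $S$ against the product of $m$ with normalized counting measure. If $\phi$ is a bounded Borel function on the edges of $T$, then
\begin{equation}\label{eq:mtp}
\mU\Big(\frac1a\sum_{s\sim u}\phi(u,s)\Big)=\mS\Big(\frac1b\sum_{u\sim s}\phi(u,s)\Big).
\end{equation}
Indeed, by invariance of $m$ both sides equal $\frac1{ab}\sum_{i,k}\int\phi\big((x,k),(g_{i,k}x,i)\big)\,dm(x)$.

\begin{definition}
Let $\Omega$ be a finite set. The forest $\widetilde T$ has as vertices the pairs $(v,\omega)$, where $v\in V(T)$ and $\omega$ assigns a \textit{seed} $\omega_s\in\Omega$ to each switch $s$ in the component of $v$. We join $(v,\omega)$ to $(v',\omega)$ when $v\sim v'$ in $T$. Let $\widetilde U$ be the set of vertices $(u,\omega)$ with $u\in U$.
\end{definition}

The indexing of neighbors enumerates the switches in the component of $v$, in a way that is Borel in $v$. This identifies $V(\widetilde T)$ with $V(T)\times\Omega^\N$ and makes $\widetilde T$ a Borel forest. Each of its components is a copy of a component of $T$.

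Suppose $c$ is a Borel function on $\widetilde U$. On a component $C$ of $T$, choose the seeds independently and uniformly at random. Then the values $c_u=c(u,\omega)$, for $u\in U\cap C$, are random variables on a common, countably additive probability space. Expectations $\E$ and Shannon entropies $h$ refer to this space.

Fix a Borel linear order $<$ on $S$. For a switch $w\in C$, write $\omega_{<w}$ for the family of seeds at the switches of $C$ below $w$, and similarly $\omega_{\leq w}$. All entropies and norms below are Borel functions of the vertices involved. This is because integration against a fixed measure preserves Borelness \cite[17.25]{Kec}, and conditioning on $\omega_{<w}$ is a limit of conditionings on finitely many seeds.

For an edge $(u,s)$ of $C$, let $S(u,s)$ be the set of switches $w$ such that the path from $u$ to $w$ passes through or ends at $s$. Since $C$ is a tree, we have the following.
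\begin{itemize}
\item[(A)] For fixed $u$, the sets $S(u,s)$ with $s\sim u$ partition $S\cap C$.
\item[(B)] For fixed $s$, every set $S(u,s)$ with $u\sim s$ contains $s$. Each other switch of $C$ is omitted from exactly one of these sets.
\end{itemize}

\subsection{An entropy inequality}

Work on a component $C$. For a finite valued measurable function $Z$ of the seeds and a switch $w$, put
\[ \iota_w(Z)=h(Z\mid\omega_{<w})-h(Z\mid\omega_{\leq w})=h(\omega_w)-h(\omega_w\mid Z,\omega_{<w}). \]
The two expressions agree by symmetry of conditional mutual information and independence of the seeds. The second shows that $0\leq\iota_w(Z')\leq\iota_w(Z)$ whenever $Z'$ is a function of $Z$. The chain rule holds even though $<$ need not be a well-order.

\begin{lemma}\label{lem:chain}
$\sum_{w\in S\cap C}\iota_w(Z)=h(Z)$.
\end{lemma}

\begin{proof}
Let $W\subseteq S\cap C$ be finite. If $w<w'$ then $h(Z\mid\omega_{\leq w})\geq h(Z\mid\omega_{<w'})$, so the first expression gives $\sum_{w\in W}\iota_w(Z)\leq h(Z)$. In the second expression, drop from the conditioning all seeds outside $W$. This gives
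\[ \sum_{w\in W}\iota_w(Z)\geq h(\omega_W)-h(\omega_W\mid Z)=h(Z)-h(Z\mid\omega_W). \]
By martingale convergence, $h(Z\mid\omega_W)\to0$ as $W$ increases to $S\cap C$.
\end{proof}

\begin{prop}\label{prop:key}
Let $c$ be a Borel function on $\widetilde U$ with finite range. For $s\in S$, let $Z_s=(\omega_s,(c_u)_{u\sim s})$ and
\[ \tau(s)=\sum_{u\sim s}h(c_u)+h(\omega_s)-h(Z_s). \]
Then $\frac ab\,\mS(\tau)\leq\mU(h(c_u))$.
\end{prop}

\begin{proof}
Define $\phi(u,s)=\sum_{w\in S(u,s)}\iota_w(c_u)$. By (A) and Lemma \ref{lem:chain}, $\sum_{s\sim u}\phi(u,s)=h(c_u)$. In particular $\phi$ is bounded. By \eqref{eq:mtp}, it suffices to show that $\tau(s)\leq\sum_{u\sim s}\phi(u,s)$ for every $s$.

By Lemma \ref{lem:chain}, $\tau(s)$ is the absolutely convergent sum over $w$ of
\[ t_w=\sum_{u\sim s}\iota_w(c_u)+\iota_w(\omega_s)-\iota_w(Z_s). \]
If $w=s$, then $\iota_w(\omega_s)\leq\iota_w(Z_s)$. If $w\neq s$, then $\iota_w(\omega_s)=0$, and $\iota_w(Z_s)\geq\iota_w(c_u)$ for the unique $u\sim s$ with $w\notin S(u,s)$. In both cases (B) shows that $t_w$ is at most the sum of $\iota_w(c_u)$ over those $u\sim s$ with $w\in S(u,s)$. Now sum over $w$.
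\end{proof}

\section{Proof of Theorem \ref{thm:girth}}

Let $j=\lfloor(l-1)/2\rfloor$. A ball of radius $j$ in the $d$-regular tree has exactly $D=d(d-1)^j$ edges leaving it. Take $a=D$, $b=2$ and $\Omega=\{0,1\}$ in Section \ref{sec:seeds}, and modify $\widetilde T$ as follows.

Replace each vertex of $\widetilde U$ by a copy of this ball, and identify the vertex with the center. Use the index $i<D$ to assign each of its $D$ switches to one of the $D$ outgoing edges. Each switch $s$ is now assigned to boundary vertices of two balls. Delete the switch, and join these two vertices by a new path of length $1+\omega_s$. The result is a Borel forest with degrees at most $d$. By Lemma \ref{lem:hf} it is hyperfinite, and it extends to a hyperfinite $d$-regular Borel forest $G$.

Let $H$ be finite with odd girth greater than $2l+1$. Suppose there is a Borel homomorphism from $G$ to $H$, and let $c$ be its restriction to $\widetilde U$. If $u$ and $v$ are the two neighbors of a switch $s$, then $c_u$ and $c_v$ are joined in $H$ by a walk of length $2j+1+\omega_s$.

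\begin{claim}\label{c:parity}
$\tau(s)\geq\log2$ for every switch $s$.
\end{claim}

\begin{proof}
No two vertices of $H$ are joined by walks of both lengths $2j+1$ and $2j+2$. Otherwise $H$ would have a closed walk of odd length $4j+3\leq 2l+1$, and hence an odd cycle of at most that length. So $\omega_s$ is a function of $(c_u,c_v)$. Therefore $h(Z_s)\leq h(c_u)+h(c_v)$, and $\tau(s)\geq h(\omega_s)=\log 2$.
\end{proof}

Let $\eta=\mU(h(c_u))$. Proposition \ref{prop:key} and Claim \ref{c:parity} give
\[ \frac D2\log2\leq\frac D2\,\mS(\tau)\leq\eta\leq\log|V(H)|, \]
which is the first bound.

For the second, note that $2j+2\leq l+1$. So once $c_u$ and $\omega_s$ are known, there are at most $\Delta(H)^{l+1}$ possibilities for $c_v$. It follows that $\tau(s)\geq h(c_v)-(l+1)\log\Delta(H)$, and likewise with $u$ in place of $v$. Averaging these two inequalities and using \eqref{eq:mtp}, we get
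\[ \eta-(l+1)\log\Delta(H)\leq\mS(\tau)\leq\frac{2\eta}D. \]
Hence $(l+1)\log\Delta(H)\geq\frac{D-2}{D}\,\eta\geq\frac{D-2}2\log2$. This proves Theorem \ref{thm:girth}. \qed

\medskip

We now turn to the upper bound. The argument is that of \cite[Section 3]{W}, with a target graph of the kind used in \cite{GJS}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
A ball of radius $i$ in the $d$-regular tree has at most $3(d-1)^i$ vertices. Let $N=3(d-1)^{2l+1}$. The vertices of $H$ are the tuples $(A_0,\dots,A_l)$ of subsets of $\{1,\dots,N\}$ with $|A_0|=1$ and $|A_i|\leq3(d-1)^i$. Two tuples $A,A'$ are adjacent if $A_l\cap A'_l=\emptyset$ and, for all $i<l$, both $A_i\subseteq A'_{i+1}$ and $A'_i\subseteq A_{i+1}$. Then
\[ |V(H)|\leq(N+1)^{6(d-1)^l}\leq d^{30l(d-1)^l}. \]
Suppose $A$ lies on a closed walk of length $2l+1$. Following the walk in both directions shows that the element of $A_0$ belongs to the last set of both ends of the opposite edge, which is impossible. A shorter odd closed walk could be lengthened to such a walk by backtracking. So $H$ has no loops and has odd girth greater than $2l+1$.

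Let $G$ be a $d$-regular Borel forest. By \cite[Proposition 4.6]{KST}, $G$ has a Borel labeling with $N$ labels in which distinct vertices at distance at most $2l+1$ get distinct labels. Let $A_i(v)$ be the set of labels of the ends of walks of length $i$ from $v$. If $u\sim v$, then by parity no vertex is the end of a walk of length $l$ from both $u$ and $v$. Thus $A_l(u)\cap A_l(v)=\emptyset$, and $v\mapsto(A_0(v),\dots,A_l(v))$ is a Borel homomorphism to $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

Let $M\geq2$ be even. Take $a=d$ and $b=M$ in Section \ref{sec:seeds}, and let $\Omega$ be the set of perfect matchings of $\{0,\dots,M-1\}$. The seed $\omega_s$ then pairs up the neighbors of $s$. We write $\omega_s(u)$ for the partner of $u$.

\begin{definition}\label{def:GM}
Let $G_M$ be the graph on $\widetilde U$ in which $(u,\omega)$ is adjacent to $(\omega_s(u),\omega)$ for each of the $d$ switches $s\sim u$. Let $G$ be the disjoint union of the graphs $G_M$ over all even $M$.
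\end{definition}

A non-backtracking walk in $G_M$ yields one in $T$. So $G_M$ is a $d$-regular Borel forest, and it is hyperfinite by Lemma \ref{lem:hf}. Hence so is $G$.

Let $c:V(G_M)\to\Sigma$ be Borel, where $|\Sigma|=q$ is finite. For a switch $s$, let $\nu_s$ be the empirical distribution of the $M$ pairs $(c_u,c_{\omega_s(u)})$ with $u\sim s$. This is a random symmetric probability measure on $\Sigma^2$. Put
\[ F(\nu)=\tfrac d2\ent(\nu)-(d-1)\ent(\bar\nu),\qquad \delta=\frac{2q^2\log(M+1)}M. \]

\begin{claim}\label{c:count}
For every switch $s$,
\[ \frac{\tau(s)}M\geq\max\Big\{\frac1M\sum_{u\sim s}h(c_u),\ \E\ent(\bar\nu_s)\Big\}-\frac12\,\E\ent(\nu_s)-\delta. \]
\end{claim}

\begin{proof}
The random variable $\nu_s$ takes at most $(M+1)^{q^2}$ values. Fix one of them, $\nu$, and consider the pairs consisting of a matching of the neighbors of $s$ and a labeling of them by $\Sigma$ which together produce $\nu$.

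For a given matching, label its $M/2$ edges independently according to $\nu$. As $\nu$ is symmetric, each labeling which produces $\nu$ has probability $\exp(-\frac M2\ent(\nu))$. So there are at most $|\Omega|\exp(\frac M2\ent(\nu))$ pairs in all. Conditioning on $\nu_s$, we obtain
\[ h(Z_s)\leq q^2\log(M+1)+\log|\Omega|+\tfrac M2\,\E\ent(\nu_s). \]
Since $h(\omega_s)=\log|\Omega|$, this gives the bound with the first term of the maximum.

The labelings that occur in these pairs are those with empirical distribution $\bar\nu$. There are at least $(M+1)^{-q}\exp(M\ent(\bar\nu))$ of them \cite[Theorem 11.1.3]{CT}, and by symmetry each occurs equally often. So each occurs with at most
\[ |\Omega|\,(M+1)^q\exp\big(\tfrac M2\ent(\nu)-M\ent(\bar\nu)\big) \]
matchings. Conditioning on $\nu_s$ again,
\[ h\big(\omega_s\mid(c_u)_{u\sim s}\big)\leq M\delta+\log|\Omega|+\tfrac M2\,\E\ent(\nu_s)-M\,\E\ent(\bar\nu_s). \]
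By subadditivity of entropy, $\tau(s)\geq h(\omega_s)-h(\omega_s\mid(c_u)_{u\sim s})$. This gives the bound with the second term.
\end{proof}

\begin{claim}\label{c:F}
$\mS(\E F(\nu_s))\geq-d\delta$.
\end{claim}

\begin{proof}
Write
\[ t=\mS(\tau)/M,\qquad \eta=\mU(h(c_u)),\qquad e=\mS(\E\ent(\nu_s)),\qquad v=\mS(\E\ent(\bar\nu_s)). \]
Proposition \ref{prop:key} says that $dt\leq\eta$. Claim \ref{c:count} and \eqref{eq:mtp} give $\eta\leq t+\frac e2+\delta$ and $v\leq t+\frac e2+\delta$. The first two of these inequalities imply $(d-1)t\leq\frac e2+\delta$. The third then gives $(d-1)v\leq d(\frac e2+\delta)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
For (1), apply Claim \ref{c:F} to the restriction to $G_M$ of a Borel homomorphism $G\to H$. Every $\nu_s$ is supported on $E(H)$. So the maximum of the continuous function $F$ over the compact set of symmetric probability measures on $E(H)$ is at least $-d\delta$. Since $\delta\to0$ as $M\to\infty$, this maximum is nonnegative.

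For (2), observe that on $(0,\frac12)$ we have
\[ \Psi_d''(p)=-\frac1p-\frac{2d}{1-2p}+\frac{d-1}{1-p}<0. \]
Also $\Psi_d(0)=0$, $\Psi_d$ is positive just to the right of $0$, and $\Psi_d(\frac12)=(1-\frac d2)\log2<0$. So $\alpha_d$ is well defined, and there is a $\lambda>0$ with $\Psi_d(p)\leq-\lambda(p-\alpha_d)$ for all $p\in[0,\frac12]$. (For $d=3$, the bound $\alpha_3<0.46$ follows from $\Psi_3(0.46)<-0.005$.)

Suppose $G\toB K(n,k)$, and fix $M$. Among the $n$ resulting Borel independent sets of $G_M$, there is one whose indicator $c$ satisfies $\mU(\E c_u)\geq k/n$. Let $p_s=\frac1M\sum_{u\sim s}c_u$. Then $\nu_s$ gives mass $p_s$ to each of $(0,1)$ and $(1,0)$, and mass $1-2p_s$ to $(0,0)$. Hence $F(\nu_s)=\Psi_d(p_s)$. By \eqref{eq:mtp}, $\mS(\E p_s)\geq k/n$. So Claim \ref{c:F}, with $q=2$, gives
\[ -d\delta\leq\mS(\E\Psi_d(p_s))\leq-\lambda\Big(\frac kn-\alpha_d\Big). \]
Letting $M\to\infty$ shows that $k/n\leq\alpha_d$.
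\end{proof}

\section{Proof of Theorem \ref{thm:borsuk}}

For part (1) we use the forest $G$ of Definition \ref{def:GM} again, with variance in place of entropy. Suppose $f:G\to B(\rho)$ is a Borel homomorphism. Fix $M$ and restrict $f$ to $G_M$. On each component of $T$ we get random unit vectors $f_u$.

For a square integrable $\ell^2$-valued function $Y$ of the seeds, let
\[ D_wY=\E[Y\mid\omega_{\leq w}]-\E[Y\mid\omega_{<w}]. \]
The operators $D_w$ are orthogonal projections whose ranges are orthogonal to each other and to the constants. Moreover $Y=\E Y+\sum_wD_wY$ in $L^2$. Indeed, the sum telescopes when $Y$ depends on finitely many seeds, and such $Y$ are dense. For an edge $(u,s)$ of $T$, put
\[ p_{u,s}=\sum_{w\in S(u,s)}D_wf_u,\qquad g_{u,s}=f_u-p_{u,s}. \]
By (A), $\sum_{s\sim u}\E\|p_{u,s}\|^2\leq1$. So by \eqref{eq:mtp},
\begin{equation}\label{eq:beta}
\mS(\beta)\leq\frac1d,\qquad\text{where }\ \beta(s)=\frac1M\sum_{u\sim s}\E\|p_{u,s}\|^2.
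\end{equation}

Fix a switch $s$. Consider the Hilbert space of tuples $\mathbf y=(y_u)_{u\sim s}$ of square integrable random vectors, with inner product $\frac1M\sum_u\E\langle y_u,z_u\rangle$. The formula $(\Pi\mathbf y)_u=y_{\omega_s(u)}$ defines a self-adjoint unitary operator $\Pi$. Let $\mathbf f=(f_u)_{u\sim s}$ and $\mathbf g=(g_{u,s})_{u\sim s}$. Then
\[ \|\mathbf f\|=1,\qquad\langle\mathbf f,\Pi\mathbf f\rangle\leq-\rho,\qquad\langle\mathbf f,\mathbf g\rangle=\|\mathbf g\|^2=1-\beta(s). \]
Let $\varepsilon=1/(M-1)$.

\begin{claim}\label{c:psd}
$\langle\mathbf g,\Pi\mathbf g\rangle\geq-\varepsilon$.
\end{claim}

\begin{proof}
For distinct neighbors $u,v$ of $s$, let $\chi_{uv}$ be the indicator of the event $\omega_s(u)=v$, which has probability $\varepsilon$. Expand $\E[\chi_{uv}\langle g_{u,s},g_{v,s}\rangle]$ using
\[ g_{u,s}=\E f_u+\sum_{w\notin S(u,s)}D_wf_u \]
and the corresponding formula for $v$. By (B), the two sums run over disjoint sets of switches, neither containing $s$.

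Consider a term of the expansion involving at least one switch, and let $w$ be the largest switch involved. If $w>s$, then $\chi_{uv}$ and the other factor are functions of $\omega_{<w}$, while the factor indexed by $w$ has conditional mean zero given $\omega_{<w}$. So the term vanishes. If $w<s$, then $\chi_{uv}$ is independent of the pair of factors, and these are orthogonal. So again the term vanishes. Only $\varepsilon\langle\E f_u,\E f_v\rangle$ remains, and therefore
\[ \langle\mathbf g,\Pi\mathbf g\rangle=\frac\varepsilon M\Big(\Big\|\sum_{u\sim s}\E f_u\Big\|^2-\sum_{u\sim s}\|\E f_u\|^2\Big)\geq-\varepsilon. \qedhere \]
\end{proof}

\begin{claim}\label{c:angle}
$\beta(s)\geq\frac12\big(1-\sqrt{1-\rho^2}\big)-\sqrt\varepsilon$.
\end{claim}

\begin{proof}
Let $A$ and $B$ be the norms of the projections of $\mathbf f$ to the $+1$ and $-1$ eigenspaces of $\Pi$. Let $x$ and $y$ be the corresponding norms for $\mathbf g$. We have $A^2+B^2=1$ and $B^2-A^2\geq\rho$, so $0\leq B-A\leq1$ and $2AB\leq\sqrt{1-\rho^2}$. By Claim \ref{c:psd}, $y^2-x^2\leq\varepsilon$, so $y-x\leq\sqrt\varepsilon$. Also $x+y\leq\sqrt2\,\|\mathbf g\|$. Thus
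\begin{align*}
\|\mathbf g\|^2=\langle\mathbf f,\mathbf g\rangle\leq Ax+By&=\tfrac12(A+B)(x+y)+\tfrac12(B-A)(y-x)\\
&\leq\tfrac14(A+B)^2+\tfrac12\|\mathbf g\|^2+\tfrac12\sqrt\varepsilon.
\end{align*}
Rearranging gives $1-\beta(s)\leq\frac12(1+2AB)+\sqrt\varepsilon$, and the claim follows.
\end{proof}

Combine Claim \ref{c:angle} with \eqref{eq:beta} and let $M\to\infty$. We get $\sqrt{1-\rho^2}\geq1-\frac2d$, that is, $\rho\leq\rho_d$. This proves (1).

Part (2) uses the standard test vectors for the spectral radius of a tree. Fix $r\geq1$. By \cite[Proposition 4.6]{KST}, every $d$-regular Borel forest has a Borel labeling $\kappa$ with $3(d-1)^{2r+1}$ labels in which distinct vertices at distance at most $2r+1$ get distinct labels. With $(e_i)$ the standard basis of $\ell^2$, put
\[ f(v)=\sum_{\dist(v,w)\leq r}\Big(\frac{-1}{\sqrt{d-1}}\Big)^{\dist(v,w)}e_{\kappa(w)}. \]
Counting vertices on spheres gives $\|f(v)\|^2=1+\frac{rd}{d-1}$, and $\langle f(u),f(v)\rangle=-\frac{2r}{\sqrt{d-1}}$ whenever $u\sim v$. The ratio of the second quantity to the first tends to $-\rho_d$ as $r\to\infty$. So for large $r$, the map $v\mapsto f(v)/\|f(v)\|$ is a Borel homomorphism to $B(\rho)$. Its range lies in a finite set depending only on $d$ and $r$. \qed

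\section{Proof of Theorem \ref{thm:countable}}

Let $r=80$. The vertices of $H$ are the tuples $(n_0,\dots,n_r,\sigma)$, where $n_0\leq\dots\leq n_r$ are natural numbers and $\sigma:\{n_0,n_0+1,\dots,n_r\}\to\{0,1\}$. Two such tuples are adjacent if
\begin{itemize}
\item $n_i\leq n'_{i+1}$ and $n'_i\leq n_{i+1}$ for all $i<r$, and
\item $\sigma(j)\neq\sigma'(j)$ for every $j$ at which both are defined.
\end{itemize}
This is a countable graph, and it has no loops because $\sigma$ has nonempty domain.

\begin{claim}
If $G$ is a locally finite hyperfinite Borel forest, then $G\toB H$.
\end{claim}

\begin{proof}
Let $G_0\subseteq G_1\subseteq\cdots$ witness hyperfiniteness. The components of $G_j$ are finite trees, so $G_j$ has a Borel proper 2-coloring $\sigma_j$. Let $n_i(v)$ be the least $n$ such that $G_n$ contains every edge incident to a vertex within distance $i$ of $v$. Send $v$ to $(n_0(v),\dots,n_r(v),j\mapsto\sigma_j(v))$. If $u\sim v$, the first adjacency condition is clear. The second holds because the edge $uv$ belongs to $G_j$ for all $j\geq n_0(v)$.
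\end{proof}

Now let $G$ be the Schreier graph, for the standard generators, of the free part of the Bernoulli shift of $\Z_2^{*d}$ on $[0,1]^{\Z_2^{*d}}$. It is a $d$-regular Borel forest. Let $\mu$ be the product measure, and let $P$ be the operator on $L^2(\mu)$ which averages over neighbors. On functions of mean zero, $P$ has norm at most $\rho_d\leq\rho_3$ \cite[Section 2]{LN}. Hence for Borel sets $A,B$ and $t\geq1$,
\begin{equation}\label{eq:mix}
\langle P^t1_A,1_B\rangle\geq\mu(A)\mu(B)-\rho_3^t\sqrt{\mu(A)(1-\mu(A))\mu(B)(1-\mu(B))}.
\end{equation}
Taking $t=1$ and $A=B$ shows that Borel independent sets have measure at most $\rho_3/(1+\rho_3)<0.49$.

\begin{claim}
There is no Borel homomorphism from $G$ to $H$.
\end{claim}

\begin{proof}
Suppose $v\mapsto(n_0(v),\dots,n_r(v),\sigma_v)$ is one. By countable additivity there is a least $j$ with $\mu(\{n_0\leq j\})\geq0.99$. Let $A=\{n_0\geq j\}$ and $B=\{n_r<j\}$. By minimality of $j$, $\mu(A)>0.01$.

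Along any walk $v_0,\dots,v_r$ we have $n_0(v_0)\leq n_1(v_1)\leq\dots\leq n_r(v_r)$. So no walk of length $r$ leads from $A$ to $B$, and \eqref{eq:mix} gives $\mu(A)\mu(B)\leq\rho_3^{2r}=(8/9)^{80}<10^{-4}$. Thus $\mu(B)<0.01$.

It follows that $\sigma_v(j)$ is defined on a set of measure at least $0.98$. Its value splits this set into two Borel independent sets. One of them has measure at least $0.49$, a contradiction.
\end{proof}

This proves Theorem \ref{thm:countable}. \qed

\section{Further questions}

Question \ref{q:main} remains open. By Theorem \ref{thm:countable}, a proof of a positive answer would have to use the finiteness of $H$. Two of our bounds also leave room for improvement.

Let $N_d(l)$ be the least number of vertices in a graph of odd girth greater than $2l+1$ which receives Borel homomorphisms from all hyperfinite $d$-regular forests. Theorem \ref{thm:girth} and Proposition \ref{prop:upper} show that, for fixed $d$,
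\[ \frac12-o(1)\leq\frac{\log\log N_d(l)}{l\log(d-1)}\leq1+o(1). \]

\begin{question}
Does this ratio tend to $1$ as $l\to\infty$?
\end{question}

Theorem \ref{thm:entropy} determines the largest Borel fractional chromatic number of a hyperfinite $d$-regular forest only up to a factor $2+o(1)$.

\begin{question}
Is the supremum of $\chi^*_B$ over hyperfinite $d$-regular Borel forests equal to its supremum over all $d$-regular Borel forests?
\end{question}

Random rewiring controls the negative end of the spectrum, as in Theorem \ref{thm:borsuk}, but it says nothing about almost invariant sets for $m$. The proof of Theorem \ref{thm:countable}, on the other hand, uses both ends of the spectrum. This suggests the following test question.

\begin{question}
Can the action and measure in Theorem \ref{thm:mean} be chosen to have a spectral gap? That is, can there be an $\varepsilon>0$ such that for every Borel set $A$ with $m(A)\leq\frac12$, one of the three generators $g$ satisfies $m(gA\setminus A)\geq\varepsilon\, m(A)$?
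\end{question}

\end{document}
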